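\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\Gr{\operatorname{Gr}}

\begin{document}
\title{Bounds for the coalescence of singularities in families of ICIS and of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number $k$ of singular points into which an isolated singularity can split. For an isolated complete intersection singularity (ICIS) of dimension $d$, the bound is linear in the drop of the multiplicity of the discriminant. For hypersurfaces it says that the total Milnor number drops by at least $(k-1)/(2d+3)$, which makes the theorem of Gabrielov, Lazzeri and L\^e quantitative. For families of arbitrary reduced curves with constant total Milnor number we prove the sharp bound $k\le 2\delta-c+1$, where $c$ is the degree of the conductor. In particular, non-coalescence extends from complete intersection curves to Gorenstein curves.
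\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Gabrielov, Lazzeri and L\^e \cite{Gab,Laz,Le}, an isolated hypersurface singularity cannot split into several singular points unless the total Milnor number drops. Buchweitz and Greuel \cite{BG} found that reduced curves can split in this way, and asked about complete intersections. The main theorem of Carvalho, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{CNOT} states that an ICIS cannot. A related theorem for functions on spaces of maximal rectified homotopical depth is due to Gim\'enez Conejero, L\^e and Nu\~no-Ballesteros \cite{GLN}. These results give no information when the Milnor number does drop, or about how far a curve outside their scope can split. We address both questions.

To be precise, let $(X,0)$ be a singular ICIS of dimension $d\ge1$, defined by $\phi\colon(\C^n,0)\to(\C^p,0)$. Besides its Milnor number $\mu(X,0)$ we use the Milnor number $\mu'(X,0)$ of the $(d+1)$-dimensional ICIS $\phi^{-1}(L)$, where $L\subset\C^p$ is a general line through the origin. The sum $\mu+\mu'$ is the multiplicity of the discriminant of a versal deformation, and $\mu'=0$ for hypersurfaces. Let $(X_t)_{t\in D}$ be a deformation over a disc, represented in a Milnor ball. For small $t\neq0$, let $z_1,\dots,z_{k_t}$ be the singular points of $X_t$, and define the \emph{jumps}
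\[
j_t=\mu(X,0)-\sum_{i=1}^{k_t}\mu(X_t,z_i),\qquad
j'_t=\mu'(X,0)-\sum_{i=1}^{k_t}\mu'(X_t,z_i).
\]
Both are non-negative. The total Milnor number is constant when $j_t=0$.

\begin{thm}\label{mainA}
For every family of ICIS of dimension $d\geq 1$ and every small $t\ne0$,
\[
k_t\le 1+(-1)^dj_t+2(d+1)(j_t+j'_t).
\]
In particular, $k_t\le 1+(2d+3)j_t$ for a family of hypersurfaces.
\end{thm}

Linear growth in the jump is the correct order, since $A_{2k-1}$ splits into $k$ nodes with $j_t=k-1$. We do not claim that the constant is optimal.

Our second theorem concerns curves, the setting of the question of Buchweitz and Greuel. Consider a reduced curve germ with $b$ branches, local ring $\cO$, normalisation $\tilde\cO$ and conductor $\mathfrak c$. Put
\[
\delta=\dim\tilde\cO/\cO,\qquad c=\dim\tilde\cO/\mathfrak c,\qquad
\mu=2\delta-b+1,\qquad \gamma=2\delta-c .
\]
Here $\mu$ is the Milnor number of \cite{BG}. One has $\gamma\ge0$, with equality exactly for Gorenstein curves \cite[Chapter IV]{Serre}.

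\begin{thm}\label{mainB}
Let $(X,0)$ be any singular reduced curve and $(X_t)_{t\in D}$ a flat deformation with constant total Milnor number. Then, for small $t\neq0$,
\[
\sum_{i=1}^{k_t}\bigl(\gamma(X_t,z_i)+1\bigr)\le\gamma(X,0)+1 .
\]
Hence $k_t\le\gamma(X,0)+1$. If $(X,0)$ is Gorenstein, then $X_t$ has exactly one singular point.
\end{thm}

The curve need not be smoothable, and the bound is attained for every value of $\gamma$ (Example \ref{sharp}).

Theorems \ref{mainA} and \ref{mainB} strengthen the theorem of \cite{CNOT} for $p=1$ and for $d=1$, respectively. For $p,d\ge2$, Theorem \ref{mainA} applies to arbitrary jumps, but it gives $k_t=1$ only when $j'_t$ vanishes as well as $j_t$. We do not remove this extra condition. The proof in the arXiv version of \cite{CNOT} has a gap at this point: it uses a compatibility of generic monodromies which can fail when $j_t=0$ and $j'_t>0$ (Example \ref{gap}). That example does not contradict the statement of their theorem, and we make no use of that statement.

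As in \cite{Le,CNOT}, the number $k_t$ enters the proof of Theorem \ref{mainA} through A'Campo's theorem \cite{AC1}. The new step is an estimate for the failure of additivity of Lefschetz numbers. We write this failure as a Fourier coefficient of a function which Hodge theory shows to be bounded. The specialisation of cyclic covers used for this is the method behind the semicontinuity of the spectrum, due to Varchenko and Steenbrink \cite{Var,St}. Theorem \ref{mainB} follows from a count of poles of differential forms, close in spirit to the global residue condition of \cite{BCGGM}.

The last section contains applications to functions and to global hypersurfaces and curves. It also shows that the Gorenstein case of Theorem \ref{mainB} fails in dimension six, and that no bound in terms of $j_t$ exists for Gorenstein curves.

\section{The generic monodromy in a family of ICIS}

Let $(X,0)$ be a singular ICIS as above. Choose coordinates in $\C^p$ whose last axis is a general line $L$, and put $V=\phi^{-1}(L)$ and $f=\phi_p|_V$. The monodromy $h$ of $f\colon(V,0)\to(\C,0)$ is the \emph{generic monodromy} of \cite{CNOT}. In the base of a versal deformation, $L$ is not contained in the tangent cone of the discriminant, and it meets the discriminant with multiplicity $\mu+\mu'$. Thus $\mu'$ and the conjugacy class of $h$ depend only on $(X,0)$; see \cite{Loo} for these facts.

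For a simple normal crossing divisor $\sum E_l$, we write $E_l^\circ$ for the set of points of $E_l$ on no other component. Take an embedded resolution of $X\subset V$ which is an isomorphism outside $0$. Let $a_l$ be the order of $f$ along the exceptional component $E_l$. A'Campo's formula \cite{AC2} for the Lefschetz numbers reads
\begin{equation}\label{acampo}
\Lambda(h^r)=\sum_{a_l\mid r}a_l\,\chi(E_l^\circ),\qquad r\ge1 .
\end{equation}
We recall the following consequence from \cite{AC1,CNOT}.

\begin{lem}\label{zero}
The generic monodromy of a singular ICIS satisfies $\Lambda(h)=0$.
\end{lem}

\begin{proof}
The image of $d\phi(0)$ is a proper subspace of $\C^p$, so it does not contain $L$. Take a linear form $y$ vanishing on this image but not on $L$. Then $y\circ\phi$ vanishes to order at least two, and its restriction to $V$ is a non-zero multiple of $f$. Hence every $a_l$ in \eqref{acampo} is at least $2$.
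\end{proof}

Unlike the monodromy of a hypersurface, the generic monodromy can change in a $\mu$-constant family.

\begin{ex}\label{gap}
Let $q$ and $g$ be forms of degrees $2$ and $4$ in $x=(x_1,x_2,x_3)$, defining smooth plane curves which meet transversally. Define $X_t\subset\C^4$ by
\[
q(x)-tz=0,\qquad z^2-g(x)=0 .
\]
For small $t$ these are weighted homogeneous ICIS with the same weights and degrees. So the origin is their only singular point and $\mu$ is constant. For $t\ne0$, $X_t$ is the quartic cone $q^2=t^2g$. It has $\mu=27$, $\mu'=0$ and, by \eqref{acampo}, $\Lambda(h^2)=0$.

For $t=0$ we have $V=\{q+\alpha(z^2-g)=0\}$ with $\alpha$ general, and $f=z^2-g$. Thus $V$ has a node and $j'_t=1$. Blowing up the node gives a smooth quadric surface along which $f$ has order $2$. The strict transform of $X$ meets it along the conic $z=0$, and all further exceptional components have $a_l>2$. Therefore $\Lambda(h^2)=2(4-2)=4$.

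If the diagram in the proof of \cite[Theorem 3.1]{CNOT} were commutative for this family, squaring its vertical arrows would show that these two Lefschetz numbers agree. It fails to commute because, for $t\ne0$, the function $f$ has a critical point outside $X_t$.
\end{ex}

We shall control such critical points by Hodge theory. Let $Z$ be a smooth projective variety of dimension $m$, let $E=\sum E_l$ be a simple normal crossing divisor, and let $f$ be an invertible regular function on $U=Z\smallsetminus E$, of order $a_l$ along $E_l$. For $\lambda=a/N\in(0,1)\cap\Q$, the $N$-th roots of unity act on the cover $U_N=\{w^N=f\}$ of $U$. Let $H^i(U,\lambda)\subset H^i_c(U_N,\C)$ be the eigenspace belonging to the character of $w^a$, and set
\[
e^s(U,\lambda)=\sum_i(-1)^i\dim\Gr_F^sH^i(U,\lambda),
\]
where $F$ is the Hodge filtration.

Suppose that no $a_l\lambda$ is an integer. Then this eigenspace is the same in ordinary and in compactly supported cohomology. The Hodge theory of cyclic covers \cite[\S3]{EV} gives
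\begin{equation}\label{EV}
e^s(U,\lambda)=(-1)^s\chi\bigl(Z,\Omega^s_Z(\log E)\otimes\cL\bigr),\qquad
\cL=\cO_Z\Bigl(\sum\lfloor a_l\lambda\rfloor E_l\Bigr).
\end{equation}
The next lemma is a logarithmic version of the familiar computation of the first derivative of the $\chi_y$-genus (compare \cite{LW}). We denote fractional parts by $\{\cdot\}$.

\begin{lem}\label{moment}
If no $a_l\lambda$ is an integer, then
\[
\sum_{s=0}^m e^s(U,\lambda)=\chi(U),\qquad
\sum_{s=0}^m\Bigl(s-\frac m2\Bigr)e^s(U,\lambda)
=\sum_l\Bigl(\{a_l\lambda\}-\frac12\Bigr)\chi(E_l^\circ).
\]
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be the Chern roots of $\Omega^1_Z(\log E)$ and $c_i$ its Chern classes. We have $c_1=K_Z+E$. The logarithmic Gauss--Bonnet formula on $Z$ and on $E_l$, together with the residue sequence, gives
\[
c_m=(-1)^m\chi(U),\qquad c_{m-1}\cdot E_l=(-1)^{m-1}\chi(E_l^\circ).
\]
By \eqref{EV} and Riemann--Roch,
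\[
\sum_s e^s(U,\lambda)\,y^s=\int_Z\prod_{i=1}^m(1-ye^{\xi_i})\;e^{c_1(\cL)}\operatorname{td}(Z).
\]
Setting $y=1$ gives the first formula. Up to degree $m$, the derivative of the product at $y=1$ is
\[
-\sum_i e^{\xi_i}\prod_{i'\ne i}(1-e^{\xi_{i'}})
=(-1)^m\Bigl(c_{m-1}+\frac12c_1c_{m-1}+\frac m2c_m\Bigr).
\]
Multiplying by $1+c_1(\cL)-\frac12K_Z+\cdots$, we obtain
\[
\sum_s s\,e^s(U,\lambda)=\frac m2\chi(U)+(-1)^mc_{m-1}\cdot\Bigl(\frac12E+c_1(\cL)\Bigr).
\]
Since $\sum a_lE_l$ is principal, $c_1(\cL)=-\sum\{a_l\lambda\}E_l$ in rational cohomology. The second formula follows.
\end{proof}

\section{Main theorems}

Theorem \ref{mainA} is the case $r=1$ of an estimate for all powers of the monodromy.

\begin{thm}\label{estimate}
Let $(X_t)_{t\in D}$ be a family of ICIS of dimension $d\geq1$. Let $h$ and $h_i$ be the generic monodromies of $(X,0)$ and $(X_t,z_i)$. For small $t\ne0$ and every $r\ge1$,
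\[
\Bigl|\,1+(-1)^dj_t-k_t+\sum_{i=1}^{k_t}\Lambda(h_i^r)-\Lambda(h^r)\Bigr|
\le 2r(d+1)(j_t+j'_t).
\]
\end{thm}

\begin{proof}
Put $m=d+1$. Fix any sequence of non-zero parameters $t_\nu\to0$. It is enough to prove the inequality, for all $r$, at $t=t_\nu$ with $\nu$ large.

\emph{Step 1: compactification.} By finite determinacy we may assume that $\phi$ is polynomial. Choose polynomial maps $g_1,\dots,g_\tau$ such that $\phi+\sum u_ig_i$ is a versal deformation. Take a large integer $M$ and add a general form of degree $M$ to each component of $\phi$. This changes neither the isomorphism class of $(X,0)$ nor versality. We may therefore assume that the family is given by $\phi_t=\phi+\sum u_i(t)g_i$, with $u_i$ holomorphic and $u_i(0)=0$.

Homogenising in degree $M$ gives complete intersections $\bar X_t\subset\PP^n$. By Bertini's theorem, $\bar X_0$ is smooth outside the origin and transverse to the hyperplane at infinity $H=\{x_0=0\}$. So for small $t\neq0$ the singular points of $\bar X_t$ are exactly the $z_i$.

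Choose the line $L$ general for $t=0$ and for all the $t_\nu$. This excludes only countably many proper subvarieties of $\PP^{p-1}$. Make $L$ the last coordinate axis. Let $\bar V_t\subset\PP^n$ be defined by the first $p-1$ equations, and let $f_t$ be the last component of $\phi_t$. For $t=0$ and $t=t_\nu$, the variety $\bar V_t$ is transverse to $H$ and smooth outside the singular points of $\bar X_t$, again by Bertini. At those points it has Milnor number $\mu'$, and $f_t$ has the generic monodromy. After shrinking $D$, the smoothness and transversality hold for all $t\in D$. Put
\[
U_t=\bar V_t\smallsetminus(\bar X_t\cup H).
\]
The parts at infinity do not depend on $t$. Comparing with smooth complete intersections we find, for $t=t_\nu$,
\begin{equation}\label{euler}
\chi(\bar X_t)-\chi(\bar X_0)=(-1)^dj_t,\qquad
\chi(U_t)-\chi(U_0)=(-1)^m(j_t+j'_t).
\end{equation}

Take log resolutions $Z_t$ of $(\bar V_t,\bar X_t+H)$ which are isomorphisms outside the singular points of $\bar X_t$. After shrinking $D$ again, we can take them to form a smooth family with relative normal crossing boundary over $D^*=D\smallsetminus\{0\}$. The boundary of $U_t$ in $Z_t$ consists of the divisor at infinity, the strict transform of $\bar X_t$, and exceptional divisors. The order $a_l$ of $f_t$ is $-M$ on the first, $1$ on the second, and positive on the others.

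Call $\lambda\in(0,1)\cap\Q$ \emph{admissible} if no $a_l\lambda$ is an integer, either on $Z_0$ or on $Z_t$ for $t\in D^*$. Only finitely many $\lambda$ are not admissible. For admissible $\lambda$, formula \eqref{EV} shows that
\[
n_s(\lambda)=(-1)^m\bigl(e^s(U_t,\lambda)-e^s(U_0,\lambda)\bigr),\qquad 0\le s\le m,
\]
does not depend on $t\in D^*$.

\emph{Step 2: the numbers $n_s(\lambda)$ are non-negative.} Write $\lambda=a/N$ and choose $M'>0$ with $N\mid M+M'$. Let $F_t$ be the homogenisation of $f_t$. Let $\bar Y_t\to\bar V_t$ be the cyclic cover $w^N=x_0^{M'}F_t$, taken inside the total space of $\cO((M+M')/N)$. The covering group acts trivially over $\bar X_t\cup H$. Hence the eigenspace of $H^i(\bar Y_t,\C)$ for the non-trivial character of $w^a$ is $H^i(U_t,\lambda)$.

We use the following property of a projective family over a disc with a fibrewise action of a finite group (\cite[Expos\'e IV]{GNPP}, or \cite{Saito}). The cohomology of the nearby fibre carries a limit mixed Hodge structure. On each eigenspace its spaces $\Gr_F^s$ have the same dimensions as those of a nearby fibre. The specialisation map
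\[
\mathrm{sp}^i\colon H^i(\bar Y_0)\longrightarrow H^i_{\lim}(\bar Y_t)
\]
is an equivariant morphism of mixed Hodge structures.

At any point of $\bar Y_0$ not lying over the origin, the family is locally a product, because $\bar X_t+H$ has relative normal crossings there. Over the origin $\bar Y_0$ has a single point, which is an ICIS of dimension $m$. In a Milnor ball, every fibre of a deformation of this ICIS has reduced cohomology only in degree $m$. Indeed, such a fibre is Stein, and it is obtained from the Milnor fibre by collapsing each of the Milnor fibres of its singular points.

It follows from the vanishing cycle sequence that $\mathrm{sp}^m$ is injective, $\mathrm{sp}^{m+1}$ is surjective, and all other $\mathrm{sp}^i$ are isomorphisms. Since $\Gr_F^s$ is exact, on our eigenspace
\[
n_s(\lambda)=\dim\Gr_F^s\operatorname{coker}\mathrm{sp}^m+\dim\Gr_F^s\ker\mathrm{sp}^{m+1}\ge0 .
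\]

\emph{Step 3: a bounded function.} Fix $t=t_\nu\in D^*$. For real $\lambda\in(0,1)$ define
\[
G(\lambda)=\sum_{E_l\subset Z_t}\Bigl(\{a_l\lambda\}-\frac12\Bigr)\chi(E_l^\circ)
-\sum_{E_l\subset Z_0}\Bigl(\{a_l\lambda\}-\frac12\Bigr)\chi(E_l^\circ),
\]
where the sums run over the boundary components. For admissible $\lambda$, Lemma \ref{moment} and \eqref{euler} give
\[
\sum_{s=0}^m n_s(\lambda)=j_t+j'_t,\qquad
G(\lambda)=(-1)^m\sum_{s=0}^m\Bigl(s-\frac m2\Bigr)n_s(\lambda).
\]
By Step 2,
\begin{equation}\label{bounded}
|G(\lambda)|\le\frac m2\,(j_t+j'_t).
\end{equation}
As $G$ is piecewise continuous, \eqref{bounded} holds for all but finitely many real $\lambda\in(0,1)$.

\emph{Step 4: its Fourier coefficients.} For positive integers $a$ and $r$,
\[
-2\pi r\int_0^1\Bigl(\{a\lambda\}-\frac12\Bigr)\sin(2\pi r\lambda)\,d\lambda=
\begin{cases}a&\text{if }a\mid r,\\ 0&\text{otherwise.}\end{cases}
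\]
We apply this to each term of $G$. The terms at infinity cancel. The strict transforms have $a_l=1$, and by \eqref{euler} they contribute
\[
\bigl(\chi(\bar X_t)-k_t\bigr)-\bigl(\chi(\bar X_0)-1\bigr)=1+(-1)^dj_t-k_t .
\]
By \eqref{acampo}, the exceptional divisors contribute $\sum_i\Lambda(h_i^r)-\Lambda(h^r)$. So the expression to be estimated equals
\[
-2\pi r\int_0^1G(\lambda)\sin(2\pi r\lambda)\,d\lambda .
\]
The theorem now follows from \eqref{bounded} and $\int_0^1|\sin(2\pi r\lambda)|\,d\lambda=2/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Take $r=1$ in Theorem \ref{estimate}. All the Lefschetz numbers vanish by Lemma \ref{zero}.
\end{proof}

We turn to curves, and first recall Rosenlicht duality \cite[Chapter IV]{Serre}. The dualising module $\omega$ of a reduced curve germ consists of the meromorphic forms $\eta$ on the normalisation such that, for every $\varphi\in\cO$, the residues of $\varphi\eta$ on the branches add up to zero. Conversely, $\cO$ is the set of $\varphi\in\tilde\cO$ which satisfy this condition for all $\eta\in\omega$. It follows that the largest pole order of a section of $\omega$ on a branch is the exponent of the conductor on that branch. These exponents add up to $c$, and they are all positive if the germ is singular.

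\begin{proof}[Proof of Theorem \ref{mainB}]
By \cite[Theorem 4.2.2]{BG}, in a flat family of reduced curves $X_t$ is connected and
\[
j_t=\dim H^1(X_t,\C)\ \ge\ \delta(X,0)-\sum_i\delta(X_t,z_i)\ \ge\ 0 .
\]
In our case, therefore, $H^1(X_t,\C)=0$ and the total $\delta$-invariant is constant. In particular $k:=k_t\ge1$. By the definition of $\gamma$, it remains to prove that
\begin{equation}\label{conductor}
c(X,0)\le\sum_{i=1}^kc(X_t,z_i)-(k-1).
\end{equation}

A $\delta$-constant family over a disc has a simultaneous normalisation \cite{Tei}. Thus the normalisation of the total space is a disjoint union of smooth surface germs $S_1,\dots,S_b$, one for each branch of $X$. Each has coordinates $(\tau,t)$, and the fibres over $t$ are discs which normalise $X_t$.

Form the graph with vertices $S_1,\dots,S_b,z_1,\dots,z_k$ and with one edge from $S_\beta$ to $z_i$ for each point of $S_\beta$ over $z_i$. It is homotopy equivalent to $X_t$, so it is a tree. If $m_\beta\geq1$ is the number of edges at $S_\beta$, then $\sum m_\beta=b+k-1$, that is,
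\begin{equation}\label{tree}
\sum_{\beta=1}^b(m_\beta-1)=k-1 .
\end{equation}

Let $\eta_0\in\omega_{X,0}$. The relative dualising sheaf of a flat Cohen--Macaulay family commutes with base change, so $\eta_0$ extends to a holomorphic family of sections $\eta_t$ of $\omega_{X_t}$. Fix a small circle $|\tau|=\epsilon$ on each $S_\beta$. As $t\to0$, the forms $\eta_t$ converge uniformly to $\eta_0$ on these circles, and the points over the $z_i$ tend to $\tau=0$.

We claim that all residues of $\eta_t$ remain bounded. Each residue belongs to an edge of the tree. Remove that edge and keep the half of the tree containing its endpoint $S_\beta$. Add up the integrals $\frac1{2\pi i}\int_{|\tau|=\epsilon}\eta_t$ over all the discs in this half. At each $z_i$ in this half the residues add up to zero, so the result is the residue belonging to the removed edge. The integrals are bounded, which proves the claim.

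Now fix $\beta$ and write $m=m_\beta$. Let $\tau_1(t),\dots,\tau_m(t)$ be the points of $S_\beta$ over the singular points of $X_t$. Let $c_1,\dots,c_m\geq 1$ be the corresponding conductor exponents, and $\rho_l(t)$ the residues of $\eta_t$. Up to numbering, the $c_l$ do not depend on the small parameter $t\neq0$. Pass to a sequence $t\to0$ along which $\sum_l\rho_l(t)$ has a limit $\rho$. The form
\[
\eta_t-\sum_{l=1}^m\rho_l(t)\frac{d\tau}{\tau-\tau_l(t)}
\]
has no residues on $|\tau|\le\epsilon$. It is therefore $dg_t$ for a meromorphic function $g_t$, which we normalise by $g_t(\epsilon)=0$. On the circle, $g_t$ converges uniformly to a function $g_0$ with $dg_0=\eta_0-\rho\,d\tau/\tau$.

The pole of $g_t$ at $\tau_l(t)$ has order at most $c_l-1$. Hence
\[
g_t(\tau)\prod_{l=1}^m(\tau-\tau_l(t))^{c_l-1}
\]
is holomorphic on the disc. It converges uniformly on the circle, and so on the whole disc by the maximum principle. Thus $g_0$ extends meromorphically, with a pole of order at most $\sum c_l-m$ at $0$. We conclude that $\eta_0=dg_0+\rho\,d\tau/\tau$ has a pole of order at most $\sum c_l-(m-1)$.

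Since $\eta_0$ was arbitrary, this number bounds the conductor exponent of $(X,0)$ on the branch $\beta$. Summing over $\beta$ and using \eqref{tree} gives \eqref{conductor}.
\end{proof}

\begin{remark}
Complete intersections are Gorenstein. So Theorem \ref{mainB} answers the question of Buchweitz and Greuel for complete intersection curves, with no condition on $j'_t$ and without using monodromy.
\end{remark}

\section{Applications and examples}

\subsection{}
For functions, the theorem of Gabrielov, Lazzeri and L\^e says that two critical points on one level force a critical point on another level. Theorem \ref{mainA} gives a lower bound for the number of these.

\begin{cor}
Let $f_t$ be a deformation of a germ $f\colon(\C^n,0)\to(\C,0)$ with an isolated critical point, $n\ge2$. Suppose that, for small $t\neq0$, $f_t$ has $k$ critical points on its zero level. Then the Milnor numbers of its other critical points add up to at least $(k-1)/(2n+1)$.
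\end{cor}

\begin{proof}
By conservation of the Milnor number, this sum is the jump $j_t$ of the family $f_t^{-1}(0)$, which has dimension $n-1$.
\end{proof}

\begin{cor}
Let $\{F=0\}\subset\PP^n$, $n\geq 2$, be a hypersurface of degree $e\ge2$ with isolated singularities, and let $P$ be the degree of the gradient map of $F$. Then the hypersurface has at most $1+(2n+1)P$ singular points.
\end{cor}

\begin{proof}
In general coordinates, $F(0,x_1,\dots,x_n)$ has an isolated singularity with Milnor number $(e-1)^n$. For $t\ne0$, the hypersurface $F(t,x_1,\dots,x_n)=0$ has the same singularities as the projective one, and they tend to the origin with $t$. Hence $j_t=(e-1)^n-\sum\mu_i$, which equals $P$ by \cite{DP}.
\end{proof}

The pole count in Theorem \ref{mainB} also has a global form. For plane curves it is part of the theorem of Lin and Zaidenberg \cite{LZ}.

\begin{thm}
Let $C$ be an affine algebraic curve which is homeomorphic to $\C$ and has trivial dualising sheaf, for instance a complete intersection in $\C^n$ homeomorphic to $\C$. Then $C$ has at most one singular point.
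\end{thm}

\begin{proof}
The normalisation $\C\to C$ is bijective. Suppose that there are $k\geq1$ singular points. A generator of $\omega_C$ is a constant multiple of $d\tau/\prod_{i=1}^k(\tau-\tau_i)^{c_i}$, and all its residues vanish. Put $c=\sum c_i\geq2$. This form has a rational primitive with a zero of order $c-1$ at infinity and with $c-k$ poles, counted with multiplicity. Hence $c-1\le c-k$.
\end{proof}

\subsection{}
We finish with three examples on the limits of these results. The first shows that Theorem \ref{mainB} is sharp, even for irreducible curves.

\begin{ex}\label{sharp}
Let $P_t(\tau)=\prod_{i=1}^k(\tau-it)$, and let $R\subset\C[t,\tau]$ be the ring of polynomials whose derivative in $\tau$ is divisible by $P_t$. It is a free $\C[t]$-module with basis $1$ and $\int_0^\tau\sigma^lP_t(\sigma)\,d\sigma$, $l\ge0$. The fibre at $t=0$ is the monomial curve $\C[\tau^{k+1},\dots,\tau^{2k+1}]$, which has $\mu=2k$, $c=k+1$ and $\gamma=k-1$. The other fibres have $k$ ordinary cusps. Thus the total Milnor number is constant and $k_t=\gamma+1$.
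\end{ex}

For Gorenstein curves, the constancy of the total Milnor number cannot be relaxed at all.

\begin{ex}
A cycle of $k\ge3$ lines spanning $\PP^{k-1}$ is arithmetically Gorenstein. A general linear function on its affine cone is therefore a deformation of a reduced Gorenstein curve singularity. The nearby fibre is a cycle of $k$ affine lines. It has $k$ nodes, while $j_t=\dim H^1(X_t,\C)=1$.
\end{ex}

Finally, define the Milnor number of a smoothing as the middle Betti number of its Milnor fibre. With this definition, non-coalescence fails for smoothable Gorenstein singularities of higher dimension.

\begin{ex}
Let $Z_5\supset Z_4$ be general linear sections, of dimensions $5$ and $4$, of the Grassmannian $G(2,5)\subset\PP^9$. They have no odd cohomology, and their even Betti numbers are $1,1,2,2,1,1$ and $1,1,2,1,1$. Put $A=Z_5\smallsetminus Z_4$. The Gysin sequence with rational coefficients,
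\[
0\to H^5(A)\to H^4(Z_4)\to H^6(Z_5)\to H^6(A)=0,
\]
gives $H^5(A)=0$.

Let $\mathcal C$ be the affine cone over $Z_5$ and $\ell$ the linear form defining $Z_4$. For $k\ge2$ consider
\[
X_t=\{(x,u)\in\mathcal C\times\C:\ \ell(x)=u^k-t\}.
\]
Then $X_0$ is an isolated Gorenstein singularity of dimension $6$. For $t\ne0$, $X_t$ has $k$ singular points, each isomorphic to the vertex of $\mathcal C$. The projection of $X_t$ to the $u$-line has $k$ conical fibres and is a fibre bundle with fibre $A$ elsewhere. So $X_t$ is homotopy equivalent to a wedge of $k-1$ suspensions of $A$, and $H_6(X_t,\Q)=0$.

Translating the hyperplane which cuts $\mathcal C$ out of the cone over $G(2,5)$ smooths all the $X_t$ at once. Let $F$ and $F_i$ be the resulting Milnor fibres of $X_0$ and of the singular points of $X_t$. The exact sequence
\[
0=H_7(X_t,\Q)\to\bigoplus_iH_6(F_i,\Q)\to H_6(F,\Q)\to H_6(X_t,\Q)=0
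\]
shows that the total Milnor number is constant, although the singular point splits into $k$ points. In this example all the Milnor numbers involved are zero.
\end{ex}

\end{document}
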